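\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{koro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The local extensions of a translation invariant functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all local extensions of a local functional on convex polytopes, which solves a problem of Weil. For general convex bodies we prove, in every degree, the irreducibility and density conjectures of Schuhmacher and Wannerer. We also show that every continuous translation invariant valuation of degree one has a continuous local extension.
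\end{abstract}

\section{Introduction}

The intrinsic volumes of a convex body are the total masses of its curvature measures. Weil \cite{W1}, building on \cite{KW}, took this property as a definition. He called a functional on polytopes local if it is the total mass of a translation covariant, locally determined measure, its local extension. His structure theorem expresses each local extension through functions of the normal cones, and his translative integral formulas and results on Boolean models rest on it. These functions are determined by the extension, but not by the functional. Weil gave an example of this and posed the problem of describing all local extensions of a given functional.

Our first aim is to complete the structure theorem by solving this problem. Two extensions belong to the same functional exactly if they differ by a divergence, formed from vectors which are tangent to the faces and depend measurably on the normal cones. No additivity, boundedness or continuity is assumed. The closest earlier results concern weights on one fixed fan (McMullen \cite{M93}, Fulton and Sturmfels \cite{FS}). Here all cones occur at once, and a cone cannot be identified with its subdivisions.

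On general convex bodies, local extensions are required to be weakly continuous \cite{W2}. For extensions given by smooth differential forms, the non-uniqueness is governed by the kernel theorem of Bernig and Br\"ocker \cite{BB}. Without smoothness, Schuhmacher and Wannerer \cite{SW} conjectured that the extensions of the zero functional in $\R^d$, of given parity and degree $j\le d-2$, form an irreducible representation of the general linear group, and that smooth extensions are dense. They proved this for $j=0$ and $j=d-2$. Knoerr \cite{Kn} obtained the density statement in the different setting of area measures. We prove both conjectures for all $j$. The passage to vector-valued valuations is taken from \cite{SW}. The new ingredient is a quadratic differential identity for homogeneous valuations.

Finally, Weil \cite{W2} asked whether every continuous translation invariant valuation has a continuous local extension. We prove this in degree one, which settles the question for $d\le3$. The degrees $2,\dots,d-2$ remain undecided.

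The results are stated in Section 2. Sections 3 and 4 deal with polytopes, Sections 5 and 6 with the two conjectures, and Section 7 with existence.

\section{Definitions and results}

Let $\cK$ be the space of convex bodies in $\R^d$, $d\ge2$, with the Hausdorff metric, and $\cP$ the subset of polytopes. Our reference for convexity is \cite{S}. A {\it local kernel} on $\cP$ assigns to each $P\in\cP$ a finite signed Borel measure $\Phi(P,\cdot)$ on $\R^d$ such that, for Borel sets $A$,
\begin{itemize}
\item $P\mapsto\Phi(P,A)$ is measurable,
\item $\Phi(P+x,A+x)=\Phi(P,A)$ for $x\in\R^d$,
\item $\Phi(P,A)=\Phi(Q,A)$ if $P\cap U=Q\cap U$ for some open set $U\supset A$.
\end{itemize}
Local kernels on $\cK$ are defined in the same way, with the additional requirement that $K\mapsto\Phi(K,\cdot)$ be weakly continuous. In both cases $\varphi=\Phi(\cdot,\R^d)$ is a {\it local functional} and $\Phi$ is a {\it local extension} of $\varphi$.

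We write $\cF_j(P)$ for the set of $j$-faces of $P$, including $P$ if $\dim P=j$. For such a face $F$, let $\lambda_F$ be the $j$-dimensional Lebesgue measure on $F$ and $N(P,F)$ the normal cone. The $j$th intrinsic volume is $V_j$. Let $\cC_q$ be the set of $q$-dimensional convex polyhedral cones, which may contain lines, with the Hausdorff metric of their intersections with the unit ball $B^d$. By Weil's structure theorem \cite[Theorem 2.1]{W1}, a local kernel on $\cP$ has the form
\begin{equation}\label{weil}
\Phi(P,\cdot)=\sum_{j=0}^d\ \sum_{F\in\cF_j(P)}f_j(N(P,F))\,\lambda_F
\end{equation}
with unique measurable functions $f_j$ on $\cC_{d-j}$, its {\it associated functions}.

If $M$ is a facet of the cone $N$, we write $M\prec N$ and denote by $\nu(N,M)$ the inner unit normal of $N$ at $M$ within $\lin N$. A {\it tangential field} on $\cC_q$ is a map $g:\cC_q\to\R^d$ with $g(M)\in M^\perp$ for all $M$. We put
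$$
\delta g(N)=\sum_{M\prec N}\langle g(M),\nu(N,M)\rangle,\qquad N\in\cC_{q+1}.
$$

\begin{theorem}\label{main}
Let $\varphi$ be a local functional on $\cP$ and $\Phi$ a local extension with associated functions $f_0,\dots,f_d$. The local extensions of $\varphi$ are precisely the kernels $\tilde\Phi$ with associated functions
$$
f_0+\delta g_0,\ \dots,\ f_{d-1}+\delta g_{d-1},\ f_d,
$$
where $g_j$ is an arbitrary measurable tangential field on $\cC_{d-j-1}$. Equivalently, for $P\in\cP$ and $a\in C^1(\R^d)$,
\begin{equation}\label{div}
\int a\,d\tilde\Phi(P,\cdot)=\int a\,d\Phi(P,\cdot)+\sum_{j=0}^{d-1}\sum_{G\in\cF_{j+1}(P)}\int\langle g_j(N(P,G)),\nabla a\rangle\,d\lambda_G .
\end{equation}
\end{theorem}

For general bodies we follow \cite{SW} and let $\Curv$ be the space of complex-valued local kernels on $\cK$. Each $\Phi\in\Curv$ is additive in $K$, the measure $\Phi(K,\cdot)$ is concentrated on $K$, and $\Curv=\bigoplus_{j=0}^d\Curv_j$, where $\Curv_j$ is defined by $\Phi(\alpha K,\alpha A)=\alpha^j\Phi(K,A)$ for $\alpha>0$ (see \cite[Theorem 2.1]{W2} and \cite[Section 3]{SW}). We use the topology given by the seminorms
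$$
\sup\Big\{\Big|\int a\,d\Phi(K,\cdot)\Big| : K\subset B^d,\ a\in\mathcal A\Big\},\qquad \mathcal A\subset C_0(\R^d)\text{ compact}.
$$
It is shown in \cite{SW} that $\Curv$ is then a complete locally convex Hausdorff space, on which $\GL(d)=\GL(d,\R)$ acts continuously by $(\gamma\Phi)(K,A)=\Phi(\gamma^{-1}K,\gamma^{-1}A)$.

Let $Z_j\subset\Curv_j$ consist of the kernels with total mass zero, and let $Z_j^\pm$ be the subspaces on which $\Phi(-K,-A)=\pm\Phi(K,A)$. If $\Phi$ is one local extension of a functional on $\cK$, the set of all its local extensions is $\Phi+\bigoplus_jZ_j$. The following statement is Conjecture 1.3 of \cite{SW}.

\begin{theorem}\label{irr}
For $j=0,\dots,d-2$, the representations of $\GL(d)$ on $Z_j^+$ and $Z_j^-$ are irreducible, that is, they have no nontrivial closed invariant subspaces.
\end{theorem}

Let $\Omega^{j,k}$ be the space of smooth translation invariant forms on $\R^d\times S^{d-1}$ of degree $j$ in the first factor and $k$ in the second. Integration of $\omega\in\Omega^{j,d-j-1}$ over the normal cycle gives a {\it smooth} kernel
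$$
\Phi_\omega(K,A)=\int_{\Nor K}{\bf 1}_A(x)\,\omega
$$
in $\Curv_j$ (see \cite[Section 2.1]{SW}). We call it {\it exact} if $\omega=d\eta$ with $\eta\in\Omega^{j,d-j-2}$. The last assertion below is Conjecture 1.2 of \cite{SW}.

\begin{koro}\label{dense}
For $j=0,\dots,d-2$, the space $Z_j$ is the closure of the exact kernels of degree $j$. Every kernel in $\Curv_j$ whose $O(d)$-orbit spans a finite-dimensional space is smooth. The smooth kernels are dense in $\Curv_j$.
\end{koro}

By \cite[Corollary 1.5]{SW}, it also follows that the even and the odd part of $\Curv_j$ have length at most two. Our last result concerns existence.

\begin{theorem}\label{exist}
Let $\varphi:\cK\to\R$ be a continuous, translation invariant, $1$-homogeneous valuation, and let $\|\varphi\|$ be the least constant with $|\varphi|\le\|\varphi\|V_1$. For each $\varepsilon>0$, there is a local extension $\Phi$ of $\varphi$ on $\cK$ whose total variation satisfies
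$$
\|\Phi(K,\cdot)\|\le(1+\varepsilon)\|\varphi\|V_1(K),\qquad K\in\cK .
$$
Consequently, for $d\le3$ the local functionals on $\cK$ are exactly the continuous translation invariant valuations.
\end{theorem}

\section{Balanced sums of cones}

In this section, $j\in\{0,\dots,d-1\}$ is fixed and $m=d-j$. We use a chain complex of a kind familiar from toric geometry and rigidity theory (compare \cite{TW}). For $0\le q\le m$, let
$$
\Gamma_q=\bigoplus_{M\in\cC_q}\Lambda^{m-q}(M^\perp),\qquad
\partial[M,\eta]=\sum_{L\prec M}[L,\nu(M,L)\wedge\eta],
$$
where $[M,\eta]$ is the element $\eta$ of the summand with index $M$, and $\Gamma_{-1}=0$. A face $L$ of codimension two in $N$ lies in exactly two facets $M_1,M_2$, and the unit bivectors $\nu(M_i,L)\wedge\nu(N,M_i)$ are opposite. Hence $\partial^2=0$. A polytope $P$ defines the chain
$$
w(P)=\sum_{F\in\cF_j(P)}V_j(F)\,[N(P,F),1]\in\Gamma_m .
$$
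The facets of $N(P,F)$ are the cones $N(P,G)$ with $F\subset G\in\cF_{j+1}(P)$, and $\nu(N(P,F),N(P,G))$ is the outer unit normal $u_{G,F}$ of $G$ at $F$. Minkowski's relation $\sum_FV_j(F)u_{G,F}=0$ therefore gives $\partial w(P)=0$.

We shall show that the chains $w(P)$ span the $m$-cycles, and that cycles of lower degree can be filled in a measurable way. For this we work in finite complexes. Let $\Sigma$ be a finite set of cones of dimension at most $m$ which contains all faces of its members. A finite set $X\subset\R^d$ is {\it generic} for $\Sigma$ if, for each $L\in\Sigma$, any $d-\dim L$ or fewer elements of $X$ are linearly independent modulo $\lin L$. For such elements, forming a set $E$, the faces of $L+\pos E$ correspond bijectively to the pairs $(L',E')$ with $L'$ a face of $L$ and $E'\subset E$. So the formula for $\partial$ defines a complex $\Gamma(\Sigma,X)$ with
$$
\Gamma_q(\Sigma,X)=\bigoplus_{\substack{L\in\Sigma,\ E\subset X\\ \dim L+|E|=q}}\Lambda^{m-q}\big((L+\pos E)^\perp\big),\qquad 0\le q\le m .
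$$
Replacing $(L,E)$ by $L+\pos E$ gives a chain map $\Gamma(\Sigma,X)\to\Gamma$. A cycle of $\Gamma$ supported on $\Sigma$ is the image of a cycle of $\Gamma(\Sigma,X)$, namely the one which uses the pairs $(L,\emptyset)$.

We call $t\in\R^X$ {\it generic} if, for each $L\in\Sigma$, no $y\in L^\perp$ satisfies more than $d-\dim L$ of the equations $\langle x,y\rangle=t_x$, $x\in X$. This excludes finitely many hyperplanes. For generic $t$ and $L\in\Sigma$ with polar cone $L^\circ$, let
$$
Q(L,t)=\{y\in L^\circ:\langle x,y\rangle\le t_x\text{ for all }x\in X\}.
$$
This set will be bounded whenever we use it. Label a point $y\in Q(L,t)$ by $(L',E)$, where $L'=L\cap y^\perp$ and $E=\{x:\langle x,y\rangle=t_x\}$. Then $|E|\le d-\dim L'$, and the normal cone at $y$ is $L'+\pos E$. The label is constant on the relative interior of each face $F$, and the labels of the faces containing $F$ are exactly the subpairs of the label of $F$. Using labels in place of normal cones, we thus lift $w(Q(L,t))$ to a cycle $w(L,t)\in\Gamma_m(\Sigma,X)$; it is zero if $Q(L,t)$ is empty. The labels which occur are locally constant in generic $t$, so $w(L,t)$ is continuous there.

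\begin{lemma}\label{finite}
Let $X$ be generic for $\Sigma$ with $\pos X=\R^d$. In $\Gamma(\Sigma,X)$, each cycle of degree less than $m$ is a boundary, and the $m$-cycles are spanned by the $w(L,t)$ with $L\in\Sigma$ and $t$ generic. In particular, the $m$-cycles of $\Gamma$ are spanned by the $w(P)$, $P\in\cP$.
\end{lemma}

\begin{proof}
We first take $\Sigma=\{U\}$, where $U$ is a linear subspace, and put $n=d-\dim U$. By induction on $|X|$, for all $U$ simultaneously, we prove the first assertion under the weaker assumption $|X|\ge n$, and the second under the weaker assumption that $X$ spans $\R^d/U$ positively. If $\dim U=m$, the complex is one copy of $\R$ in degree $m$, and $w(U,t)\ne0$ when all $t_x>0$. So let $\dim U<m$. For $x\in X$, put $X'=X\setminus\{x\}$ and $U'=U+\R x$. Then $X'$ is generic for $U'$, and there is an exact sequence of complexes
\begin{equation}\label{seq}
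0\longrightarrow\Gamma(U,X')\longrightarrow\Gamma(U,X)\longrightarrow\Gamma(U',X')\longrightarrow0,
\end{equation}
in which the surjection replaces $(U,E\cup\{x\})$ by $(U',E)$.

Suppose $|X|=n$. Order $X$, and let $x_E$ be the ordered exterior product of the projections of the elements of $E$ to $U^\perp$. The map $\eta\mapsto x_E\wedge\eta/\|x_E\|$ identifies the summand with index $(U,E)$ with the span of those basis vectors $x_I$ of $\Lambda^{n-j}(U^\perp)$ for which $I\supset E$. It turns $\partial$ into the alternating sum of the inclusions. Hence $\Gamma(U,X)$ is the direct sum, over the sets $I\subset X$ with $|I|=n-j\ge1$, of the augmented chain complexes of the simplices $I$. It is therefore exact in all degrees, including $m$. If $|X|>n$, exactness below degree $m$ follows from \eqref{seq} and the induction hypothesis.

Now let $X$ span $\R^d/U$ positively. By Carath\'eodory's theorem and genericity, some $n+1$ of its elements already do so. We can thus choose $x$ such that either $|X'|=n$, or $X'$ still spans $\R^d/U$ positively. In both cases $X'$ spans $\R^d/U'$ positively.

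Let $z$ be an $m$-cycle of $\Gamma(U,X)$. By induction, its image in $\Gamma(U',X')$ is a linear combination of cycles $w(U',t')$. By continuity and finite dimension, we may take the $t'$ from any dense set of generic parameters. Genericity for $U$ is preserved when $(\langle v,y\rangle)_{v\in X}$ with $y\in U^\perp$ is added to $t$. Hence the hyperplane $t_x=0$ is not one of the excluded ones, and we may assume that each $(t',0)$ is generic for $U$. Since
$$
Q(U',t')=Q(U,(t',0))\cap x^\perp,
$$
the cycle $w(U',t')$ is the image of $w(U,(t',0))$. After subtracting a combination of the latter cycles, we may assume that $z\in\Gamma(U,X')$. If $|X'|=n$, then $z=0$. Otherwise, by induction, $z$ is a combination of cycles $w(U,t')$ formed with $X'$. Each of these equals $w(U,(t',s))$ for large $s$. This settles the case $\Sigma=\{U\}$.

For general $\Sigma$ we use induction on $|\Sigma|$. If $L\in\Sigma$ has maximal dimension, the sequence
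$$
0\longrightarrow\Gamma(\Sigma\setminus\{L\},X)\longrightarrow\Gamma(\Sigma,X)\longrightarrow\Gamma(\lin L,X)\longrightarrow0
$$
is exact, and this gives exactness below degree $m$. Moreover, $w(L,t)$ is mapped to $w(\lin L,t)$, because $Q(L,t)\cap L^\perp=Q(\lin L,t)$. The parameters which are generic for $\Sigma$ are dense, so these images span the $m$-cycles of the quotient. Any $m$-cycle can therefore be moved into $\Gamma(\Sigma\setminus\{L\},X)$ by subtracting a combination of the $w(L,t)$, and the induction hypothesis applies.

The last assertion follows since every chain of $\Gamma$ is supported on some $\Sigma$, and a suitable $X$ exists for each $\Sigma$.
\end{proof}

We extend a function $f$ on $\cC_m$ linearly to $\Gamma_m$ by $f([N,1])=f(N)$.

\begin{lemma}\label{homotopy}
There are linear maps $\sigma_q:\Gamma_q\to\Gamma_{q+1}$, $0\le q<m$, with
\begin{equation}\label{hom}
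\partial\sigma_q+\sigma_{q-1}\partial={\rm id}\qquad(\sigma_{-1}=0),
\end{equation}
such that for each measurable $f:\cC_m\to\R$ the tangential field $g$ on $\cC_{m-1}$ defined by
\begin{equation}\label{field}
\langle g(M),\eta\rangle=f(\sigma_{m-1}[M,\eta]),\qquad \eta\in M^\perp,
\end{equation}
is measurable.
\end{lemma}

\begin{proof}
Enumerate the finite subsets of ${\mathbb Q}^d$ which span $\R^d$ positively. Assume that $\sigma_{q-1}$ has been constructed, and let $M\in\cC_q$. The chains
$$
[M,\eta]-\sigma_{q-1}\partial[M,\eta],\qquad\eta\in\Lambda^{m-q}(M^\perp),
$$
are cycles, by \eqref{hom} in degree $q-1$. Let $\Sigma$ be the finite set of all faces of the cones occurring in them, and let $X$ be the first set in the enumeration which is generic for $\Sigma$. It exists, since genericity is an open and dense condition. By Lemma \ref{finite}, each of these cycles is a boundary in $\Gamma(\Sigma,X)$. Take the preimage of least Euclidean norm, which is linear in $\eta$, and let $\sigma_q[M,\eta]$ be its image in $\Gamma_{q+1}$. Then \eqref{hom} holds.

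For the measurability, fix $s$ and write $M=\pos v$ with $v\in(\R^d)^s$. We claim that the set of $v$ with $\dim M=q$ splits into countably many semialgebraic pieces, on each of which $\sigma_q[M,\eta]$ is a sum of a fixed number of terms $[N_i,\eta_i]$, where generators of $N_i$ are semialgebraic in $v$ and $\eta_i$ is semialgebraic in $(v,\eta)$. Assume this for $q-1$. The faces of a cone are generated by subfamilies of its generators. So, on the pieces of a suitable partition, $\Sigma$ is a list of semialgebraically generated cones with fixed length and fixed face relations. The condition that a given $X$ is the first generic set is semialgebraic. So is the least norm solution of a solvable linear system, as a function of the coefficients. This proves the claim.

The map $v\mapsto\pos v$ is Borel, since $B^d\cap\pos v$ is the limit, as $k\to\infty$, of $B^d\cap\sum_i[0,kv_i]$, which is continuous in $v$. Hence $v\mapsto g(\pos v)$ is Borel for each $s$. For a Borel set $A$, the disjoint sets $g^{-1}(A)$ and $g^{-1}(\R^d\setminus A)$ are therefore analytic. By Lusin's separation theorem \cite[Theorem 14.7]{Ke}, they are separated by a Borel set. Thus $g$ is measurable.
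\end{proof}

\section{Local extensions on polytopes}

We can now give the proof of Theorem \ref{main}.

\begin{proof}
Any measurable functions $f_j$ define a local kernel through \eqref{weil}. Here covariance and local determination are immediate, and measurability in $P$ is seen as in the last proof, with polytopes parametrized by their vertices. If $g$ is a measurable tangential field on $\cC_{d-j-1}$, then $\delta g$ is measurable for the same reason. The divergence theorem on the $(j+1)$-faces gives
\begin{align*}
\sum_{F\in\cF_j(P)}\delta g(N(P,F))\int a\,d\lambda_F
&=\sum_{G\in\cF_{j+1}(P)}\ \sum_{F\in\cF_j(G)}\langle g(N(P,G)),u_{G,F}\rangle\int a\,d\lambda_F\\
&=\sum_{G\in\cF_{j+1}(P)}\int\langle g(N(P,G)),\nabla a\rangle\,d\lambda_G .
\end{align*}
This shows that the two descriptions of $\tilde\Phi$ agree. With $a=1$, it shows that each such $\tilde\Phi$ is a local extension of $\varphi$.

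Conversely, let $\tilde\Phi$ be a local extension of $\varphi$ with associated functions $\tilde f_j$. Comparing powers of $\alpha$ in $\tilde\Phi(\alpha P,\R^d)=\Phi(\alpha P,\R^d)$, we see that $\tilde f_d=f_d$ and that, for $j<d$, the function $f=\tilde f_j-f_j$ vanishes on all chains $w(P)$ of degree $m=d-j$. By Lemma \ref{finite}, it vanishes on all $m$-cycles. For $N\in\cC_m$, the chain $[N,1]-\sigma_{m-1}\partial[N,1]$ is a cycle by \eqref{hom}. With the measurable field $g$ from \eqref{field}, we obtain
$$
f(N)=\sum_{M\prec N}f(\sigma_{m-1}[M,\nu(N,M)])=\delta g(N),
$$
as required.
\end{proof}

\begin{example}
Let $x_0\in\R^d$ and $g(M)=V_{d-j-1}(M\cap B^d)\,(x_0|M^\perp)$, where the bar denotes orthogonal projection. The divergence theorem on $N\cap B^d$ shows that $\delta g(N)$ is the integral of $\langle u,x_0\rangle$ over $N\cap S^{d-1}$. This is the example of non-uniqueness in \cite{W1}, and it extends to $\cK$ by \cite{W2}. For $j=d-1$ there are no other tangential fields, since $\cC_0$ has one element. So these kernels make up $Z_{d-1}$, while $Z_d=\{0\}$. For $j\le d-2$, Theorem \ref{irr} shows that their images under $\GL(d)$ span a dense subspace of $Z_j^-$.
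\end{example}

\section{Vector-valued valuations}

Let $1\le r\le d-1$. We denote by $\Val_r=\Val_r^+\oplus\Val_r^-$ the Banach space of continuous, translation invariant, $r$-homogeneous valuations $\cK\to\C$, split by parity, with the action $(\gamma\varphi)(K)=\varphi(\gamma^{-1}K)$. We use the following results of Alesker \cite{A00,A01}. The $O(d)$-isotypic components of $\Val_r$ have finite dimension, the representations $\Val_r^\pm$ are irreducible, and the mixed volumes $V(\cdot\,[r],L_1,\dots,L_{d-r})$ span a dense subspace of $\Val_r$.

A vector is called {\it finite} if its $O(d)$-orbit spans a finite-dimensional space. By a {\it module} we mean a $(\mathfrak{gl}(d),O(d))$-module. In a Banach representation with finite-dimensional isotypic components, the finite vectors are smooth and form a module, and passing to finite vectors is a bijection from closed invariant subspaces to submodules (Harish-Chandra; see \cite[Chapter 4]{Wa}). So the space $\cH$ of finite vectors of $\Val_r^+$, or of $\Val_r^-$, is an irreducible module.

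Let $E_{ik}$ be the matrix units. The element $-E_{ki}$ of $\mathfrak{gl}(d)$ acts on $\cH$ as the operator
$$
(T_{ik}\varphi)(K)=\frac{d}{dt}\Big|_{t=0}\varphi((1+tE_{ki})K).
$$

\begin{lemma}\label{quad}
With $c=d-r+1$, we have $\sum_{l=1}^dT_{il}T_{lk}=c\,T_{ik}$ for all $i,k$.
\end{lemma}

\begin{proof}
Let $K$ be of class $C^\infty_+$ with support function $h$. For $z=(z_0,\dots,z_r)\in(\R^d)^{r+1}$ with $z_0\ne0$, let $h''$ and $h'''$ be the derivatives of $h$ at $z_0$, and put
$$
F(z)=F_K(z)=\det\big(h''(z_\alpha,z_\beta)\big)_{\alpha,\beta=1}^r .
$$
Write $\partial_{\alpha k}$ for the derivative in the $k$th coordinate $z_{\alpha k}$ of $z_\alpha$. We use the polarization operators of classical invariant theory,
$$
D_{ik}=\sum_{\alpha=0}^rz_{\alpha i}\partial_{\alpha k},\qquad R_{\beta\alpha}=\sum_{l=1}^dz_{\beta l}\partial_{\alpha l}.
$$
From $\sum_l\partial_{\alpha l}z_{\beta l}=R_{\beta\alpha}+d\,\delta_{\alpha\beta}$ and $R_{\beta\alpha}\partial_{\beta k}=\partial_{\beta k}R_{\beta\alpha}-\partial_{\alpha k}$, we get
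\begin{equation}\label{DD}
\sum_lD_{il}D_{lk}=\sum_{\alpha=0}^rz_{\alpha i}\Big(\sum_{\beta=0}^r\partial_{\beta k}R_{\beta\alpha}+(d-r-1)\partial_{\alpha k}\Big).
\end{equation}
We claim that
\begin{equation}\label{two}
\sum_{\beta=0}^r\partial_{\beta k}R_{\beta\alpha}F=2\,\partial_{\alpha k}F,\qquad\alpha=0,\dots,r .
\end{equation}
For $\alpha\ge1$ this holds because $R_{\beta\alpha}F=2\delta_{\alpha\beta}F$; for $\beta=0$ one uses $h''(z_0,\cdot)=0$ here. Now let $\alpha=0$. Homogeneity gives $R_{00}F=-rF$. Let $C^{\mu\nu}$ and $C^{\mu\nu,\rho\tau}$ be the first and second partial derivatives of the determinant with respect to the entries. Then, with indices running from $1$ to $r$,
$$
R_{\beta0}F=\sum_{\mu,\nu}C^{\mu\nu}\,h'''(z_\beta,z_\mu,z_\nu).
$$
Apply $\partial_{\beta k}$ and sum over $\beta\ge1$. Differentiating the three arguments of $h'''$ gives
$$
(r+2)\sum_{\mu,\nu}C^{\mu\nu}\,h'''(e_k,z_\mu,z_\nu)=(r+2)\,\partial_{0k}F .
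$$
Differentiating the cofactors gives
$$
\sum_{\mu,\nu,\rho,\tau}C^{\mu\nu,\rho\tau}\big(h''(e_k,z_\tau)\,h'''(z_\rho,z_\mu,z_\nu)+h''(z_\rho,e_k)\,h'''(z_\tau,z_\mu,z_\nu)\big).
$$
This vanishes, since $h'''$ is symmetric while $C^{\mu\nu,\rho\tau}$ is antisymmetric in $\mu,\rho$ and in $\nu,\tau$. Thus \eqref{two} holds, and \eqref{DD} yields
\begin{equation}\label{DF}
\sum_lD_{il}D_{lk}F_K=c\,D_{ik}F_K .
\end{equation}

Now $F_{\gamma K}(z)=F_K(\gamma^{\top}z_0,\dots,\gamma^{\top}z_r)$. Hence, applied to the functional $K\mapsto F_K(z)$ with fixed $z$, the operators $T_{ik}$ and $T_{il}T_{lk}$ give $D_{ki}F_K(z)$ and $D_{kl}D_{li}F_K(z)$. By \eqref{DF}, this functional satisfies the asserted identity on bodies of class $C^\infty_+$.

For such bodies,
$$
V(K[r],L_1,\dots,L_{d-r})=\frac1d\int_{S^{d-1}}h_{L_1}\,{\rm D}\big(h_K''[r],h_{L_2}'',\dots,h''_{L_{d-r}}\big)\,du ,
$$
where ${\rm D}$ is the mixed discriminant of forms on $u^\perp$. For fixed $u$, write each $h''_{L_i}$ as a sum of forms of rank one. The integrand becomes a linear combination of determinants of $h_K''$ on $r$-dimensional subspaces. It is thus a combination of values $F_K(u,z_1,\dots,z_r)$, where neither the coefficients nor the $z_\alpha$ depend on $K$. Differentiating under the integral, we obtain the identity for these mixed volumes.

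The identity for $\varphi$ at all bodies $\gamma K$ says that $\gamma\mapsto\varphi(\gamma K)$ solves a fixed linear differential equation on $\GL(d)$ with smooth coefficients. For arbitrary $\varphi\in\Val_r$ and $K\in\cK$, this function is a locally uniform limit of solutions, by the density of mixed volumes and of smooth bodies. It is therefore a solution in the sense of distributions. For $\varphi\in\cH$ it is smooth, and the lemma follows.
\end{proof}

On $\Val_r\otimes\,\C^d$ the group acts by $(\gamma\psi)(K)=\gamma\,\psi(\gamma^{-1}K)$. For $r=1$ and $r=d-1$, it was shown in \cite{SW} that $\Val_r^\pm\otimes\,\C^d$ has length two. To treat all $r$, we split the tensor product by a Casimir operator, as in the translation principle of Jantzen and Zuckerman. Lemma \ref{quad} makes the argument elementary.

\begin{theorem}\label{length}
The module $\cH\otimes\C^d$ is the direct sum of at most two irreducible modules. In particular, each proper nonzero submodule is irreducible.
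\end{theorem}

\begin{proof}
Let $T_{ik}$ act on the first factor and $E_{ik}$ on the second. The action of $\mathfrak{gl}(d)$ on the tensor product is spanned by the operators $S_{ik}=T_{ik}-E_{ki}$. The operator $T=\sum_{i,k}T_{ik}E_{ik}$ is a module endomorphism, since $\sum E_{ki}\otimes E_{ik}$ is invariant under conjugation. By Lemma \ref{quad}, $T^2=cT$. So $\Pi_1=T/c$ and $\Pi_0=1-\Pi_1$ are projections onto complementary submodules. Using Lemma \ref{quad} again, we find
$$
\sum_lS_{il}S_{lk}=cT_{ik}-E_{ki}T-TE_{ki}+\delta_{ik},
$$
and hence
\begin{equation}\label{key}
\sum_lS_{il}S_{lk}-cS_{ik}-\delta_{ik}=c\,(\Pi_0E_{ki}\Pi_0-\Pi_1E_{ki}\Pi_1).
\end{equation}
Let $\Pi\in\{\Pi_0,\Pi_1\}$, and let $W$ be a nonzero submodule of the image of $\Pi$. The left side of \eqref{key} maps $W$ into itself, so $\Pi E_{ki}W\subset W$ for all $i,k$. The coordinates of the elements of $W$ span a nonzero submodule of $\cH$, which must be $\cH$. This means that $\sum_{i,k}E_{ki}W=\cH\otimes\C^d$. Applying $\Pi$, we see that $W$ is the whole image of $\Pi$.
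\end{proof}

\section{Local extensions on convex bodies}

Let $0\le j\le d-2$ and $r=j+1$. For $\Phi\in Z_j^\pm$, consider the first moment
$$
(B\Phi)(K)=\int x\,\Phi(K,dx).
$$
It is a continuous $r$-homogeneous valuation, and it is translation invariant because the total mass vanishes. So $B$ is a continuous equivariant map from $Z_j^\pm$ to $\Val_r^\mp\otimes\,\C^d$. This map and the next lemma are due to Schuhmacher and Wannerer \cite{SW}. We include a short proof, based on Theorem \ref{main}.

\begin{lemma}\label{moment}
For either parity, $B$ is injective and its image is not dense.
\end{lemma}

\begin{proof}
Suppose $B\Phi=0$, and let $K'=\{x\in K:\langle x,u\rangle\le t\}$ be nonempty. The measures of $K$ and $K'$ agree on the open halfspace, so
$$
\int(t-\langle x,u\rangle)^+\,\Phi(K,dx)=\int(t-\langle x,u\rangle)\,\Phi(K',dx)=0 .
$$
The left side also vanishes if $K'$ is empty. Taking two distributional derivatives in $t$, we see that all one-dimensional marginals of $\Phi(K,\cdot)$ vanish. Hence so does its Fourier transform, and $\Phi=0$.

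Now let $E=\lin\{e_1,\dots,e_{r+1}\}$, and let $S(P,\cdot)$ be the surface area measure formed in $E$. For $\Phi\in Z_j^\pm$, apply Theorem \ref{main} in $E$ to the real and imaginary parts of $\Phi$. Formula \eqref{div}, with linear $a$, shows that for polytopes $P$ of full dimension in $E$,
\begin{equation}\label{tang}
(B\Phi)(P)=\int b(u)\,S(P,du),\qquad\text{where }\langle b(u),u\rangle=0 ;
\end{equation}
here $b(u)=g_j(\pos u)$. Let $u_1,\dots,u_4$ be the vectors $e_1,e_2,(e_1\pm e_2)/\sqrt2$, and let $(c_1,\dots,c_4)=(1,1,-1,-1)$. Then $\sum_ic_i\,u_i\otimes u_i=0$. So, for $l=1,2$, the signed measure $\sum_ic_i\langle u_i,e_l\rangle\delta_{u_i}$ has first moment zero. By Minkowski's existence theorem, it equals $S(P_l,\cdot)-S(P_l',\cdot)$ for suitable full-dimensional polytopes in $E$. Define a continuous linear form on $\Val_r^\mp\otimes\,\C^d$ by
$$
\ell(\psi)=\sum_{l=1}^2\big(\psi_l(P_l)-\psi_l(P_l')\big).
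$$
If $\psi(P)=\int b\,dS(P,\cdot)$ on these polytopes, then $\ell(\psi)=\sum_ic_i\langle b(u_i),u_i\rangle$. Thus $\ell\circ B=0$ by \eqref{tang}. On the other hand, choose a continuous $b$ of the required parity with $b(u_1)=u_1$ and $b(u_i)=0$ for $i>1$. Then $\psi(K)=\int b\,dS(K|E,\cdot)$ satisfies $\ell(\psi)=1$.
\end{proof}

In a continuous representation of $O(d)$ on a complete locally convex space, the isotypic projections are given by integration against characters, and the finite vectors are dense. We denote the finite vectors of $Y$ by $Y_{\rm fin}$.

\begin{proof}[Proof of Theorem \ref{irr}]
Let $Z=Z_j^\pm$, and let $Y\subset Z$ be a nonzero closed invariant subspace. Since $B$ commutes with the isotypic projections, it maps each isotypic component of $Y$ onto a dense subspace of the corresponding component of $\overline{BY}$. The latter has finite dimension. Hence $B(Y_{\rm fin})=(\overline{BY})_{\rm fin}$, and this is a submodule of $\cH\otimes\C^d$. It is nonzero because $B$ is injective. The same applies to $B(Z_{\rm fin})$, which is a proper submodule by Lemma \ref{moment}, and is thus irreducible by Theorem \ref{length}. It follows that $B(Y_{\rm fin})=B(Z_{\rm fin})$. So $Y_{\rm fin}=Z_{\rm fin}$ and $Y=Z$.
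\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Exact kernels lie in $Z_j$, since normal cycles have no boundary. They form an invariant subspace, because the map $(x,u)\mapsto(\gamma x,\gamma^{-\top}u/\|\gamma^{-\top}u\|)$ preserves the spaces $\Omega^{j,k}$ and carries $\Nor K$ to $\Nor\gamma K$, up to the sign of $\det\gamma$. Every smooth $(d-2)$-form on $S^{d-1}$ is the pull-back of an element of $\Omega^{j,d-j-2}$ under $u\mapsto(u,u)$. So the values of exact kernels at $B^d$ include all smooth measures on $S^{d-1}$ with total mass zero. In particular, there are nonzero exact kernels of both parities, and Theorem \ref{irr} gives the first assertion.

The isotypic projections preserve smooth kernels and exact kernels. The isotypic components of $Z_j$ have finite dimension, by Lemma \ref{moment}. Hence every finite vector of $Z_j$ is exact. The total masses of smooth kernels are dense in $\Val_j$, as a consequence of Alesker's theorem (see \cite[Section 2.2]{SW}). In the same way, every finite vector of $\Val_j$ is therefore the total mass of a smooth finite kernel. So each finite vector of $\Curv_j$ is the sum of a smooth kernel and a finite vector of $Z_j$, and is thus smooth. As the finite vectors are dense, the proof is complete.
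\end{proof}

\section{Existence of local extensions}

It remains to prove Theorem \ref{exist}. The constant $\|\varphi\|$ defines a norm which is equivalent to $\sup_{K\subset B^d}|\varphi(K)|$, since $V_1(K)$ is comparable to the diameter of $K$.

\begin{proof}
A continuous translation invariant valuation of degree one is Minkowski additive (see \cite[Section 6.3]{S}), and every smooth function on $S^{d-1}$ is a difference of support functions. So $\varphi$ defines a linear form on $C^\infty(S^{d-1})$, with $\varphi(h_K)=\varphi(K)$. For $h\in C^\infty(S^{d-1})$, let $Rh$ be the Hessian of its $1$-homogeneous extension, restricted to the tangent spaces of the sphere. Then $Rh\ge0$ if and only if $h$ is a support function. On the space of smooth symmetric $2$-tensor fields $\xi$ on $S^{d-1}$, we define
$$
q(\xi)=\inf\{V_1(K): h_K\in C^\infty(S^{d-1}),\ -Rh_K\le\xi\le Rh_K\}.
$$
This is a rotation invariant seminorm, and $q(\xi)\le V_1(B^d)\|\xi\|_\infty$.

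If $-Rh_K\le Rh\le Rh_K$, then $h_K\pm h$ are the support functions of bodies $K_\pm$ with $K_++K_-=2K$. Hence
$$
2|\varphi(h)|=|\varphi(K_+)-\varphi(K_-)|\le2\|\varphi\|V_1(K),
$$
and so $|\varphi(h)|\le\|\varphi\|q(Rh)$. By the Hahn--Banach theorem, there is a linear form $p$ on the tensor fields with $p(Rh)=\varphi(h)$ and $|p|\le\|\varphi\|q$. In particular, $p$ is a tensor-valued measure.

Let $0<\theta<1$. For a smooth probability density $\rho$ on $SO(d)$, put
$$
p'(\xi)=\int p(\vartheta\xi)\rho(\vartheta)\,d\vartheta,\qquad\varphi'(K)=\int\varphi(\vartheta K)\rho(\vartheta)\,d\vartheta .
$$
If $\rho$ is concentrated near the identity, then $\|\varphi-\varphi'\|\le\theta\|\varphi\|$. Moreover, $p'(Rh)=\varphi'(h)$ and $|p'|\le\|\varphi\|q$. Since $SO(d)$ is transitive on the sphere, $p'$ is integration against a smooth symmetric tensor field $\zeta$. With the volume form $du$ and a local orthonormal frame $(v_i)$ of the sphere, let
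$$
\omega=\sum_{i,k}\zeta(v_i,v_k)\,\langle v_i,dx\rangle\wedge\iota_{v_k}du\ \in\ \Omega^{1,d-2}.
$$
This does not depend on the frame. If $K$ is of class $C^\infty_+$, then $\Nor K$ is parametrized by $u\mapsto(\nabla h_K(u),u)$, and the pull-back of $\omega$ is $\langle\zeta,Rh_K\rangle\,du$. For a smooth function $a$ on $\R^d$, we get
$$
\int a\,d\Phi_\omega(K,\cdot)=p'\big((a\circ\nabla h_K)\,Rh_K\big).
$$
For $a=1$ this is $\varphi'(K)$. For $|a|\le1$ the argument of $p'$ lies between $-Rh_K$ and $Rh_K$, so the absolute value is at most $\|\varphi\|V_1(K)$. Both statements extend to all $K\in\cK$ by weak continuity. Thus $\Phi_\omega$ is a local extension of $\varphi'$ with $\|\Phi_\omega(K,\cdot)\|\le\|\varphi\|V_1(K)$.

We repeat the construction with $\varphi-\varphi'$ in place of $\varphi$, and so on. This gives local kernels $\Phi_0,\Phi_1,\dots$ whose total masses add up to $\varphi$ and which satisfy $\|\Phi_n(K,\cdot)\|\le\theta^n\|\varphi\|V_1(K)$. Their sum converges in total variation, uniformly on bounded subsets of $\cK$. It is therefore a local extension of $\varphi$ on $\cK$, and it has the stated bound if $(1-\theta)^{-1}\le1+\varepsilon$.

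For $d\le3$, McMullen's decomposition \cite[Section 6.3]{S} splits a continuous translation invariant valuation into parts of degrees $0$, $1$, $d-1$ and $d$. The parts of degree $0$ and $d$ are multiples of $V_0$ and $V_d$, hence local. By \cite{M80}, the part of degree $d-1$ is the integral of a continuous function against the surface area measure, and the corresponding support measure gives a local extension. So the valuation is local. The converse is part of \cite[Theorem 2.1]{W2}.
\end{proof}

The Hahn--Banach step uses that every function $h$ with $Rh\ge0$ comes from a convex body. We have no substitute for this fact in the degrees $2,\dots,d-2$.

\end{document}
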